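\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ivol}{\operatorname{Ivol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\Ip}{\textup{(I$_p$)}}
\newcommand{\Gp}{\textup{(G$_p$)}}
\newcommand{\Nw}{\textup{(N$_w$)}}
\newcommand{\Pw}{\textup{(P$_w$)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
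\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Boundedness of Polarized slc Good Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when slc good minimal models with fixed volume polynomial form a bounded family, for polarizations that need not be effective. This happens exactly when the Cartier index of the polarization along the minimal lc centers is bounded and its degrees on the strata are bounded below. The criterion contains the boundedness theorems of Birkar and of Jiang for relatively ample Weil divisors. For line bundles, the conditions on lc centers reduce to one inequality for each minimal horizontal center. For line bundles on lc pairs, and for Weil divisors on klt pairs, only one coefficient of the volume polynomial has to be fixed.
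\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is algebraically closed of characteristic zero.

\medskip

The log canonical divisor of a good minimal model polarizes only the base of the Iitaka fibration. To place such varieties in a moduli space of finite type, one adds a divisor that is ample on the fibers, fixes numerical invariants, and asks whether the resulting objects are bounded.

\begin{defn}\label{def:model}
A \emph{polarized good minimal model} $(X,B),A$, or \emph{model} for short, consists of
\begin{itemize}
\item a connected projective slc pair $(X,B)$ with rational coefficients such that $D:=K_X+B$ is semiample, defining a contraction $f\colon X\to Z$, and
\item a $\bQ$-Cartier Weil divisor $A$, not necessarily effective, that is ample over $Z$.
\end{itemize}
Its \emph{volume polynomial} is $(D+tA)^{\dim X}$. We write $\cG_{slc}(d,\Phi,\sigma)$ for the set of models of dimension $d$ with volume polynomial $\sigma$ and coefficients of $B$ in $\Phi$.

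A set of models of dimension $d$ is \emph{bounded} if only finitely many volume polynomials occur and there is $r\in\bN$ such that, for every member, $rD$ and $rA$ are Cartier and $A+rD$ is ample.
\end{defn}

This notion bounds $X$, $B$ and the class of $A$ together; see \S\ref{sec:bdd}. Two parts of $\cG_{slc}(d,\Phi,\sigma)$ are known to be bounded. In both statements $\Phi\subset\bQ^{\geq0}$ is a DCC set, $\Gamma\subset\bQ^{>0}$ is finite, and $F$ is a general fiber of $f$ over any component of $Z$.

\begin{thm}[\cite{Bir22}]\label{thm:birkar}
The members of $\cG_{slc}(d,\Phi,\sigma)$ such that $\vol(A|_F)\in\Gamma$, $A\geq0$, and $A$ contains no lc center form a bounded family.
\end{thm}

\begin{thm}[\cite{Jia23}]\label{thm:jiang}
The klt members of $\cG_{slc}(d,\Phi,\sigma)$ such that $\vol(A|_F)\in\Gamma$ form a bounded family. The pairs $(X,B)$ remain bounded if $A$ is only nef and big over $Z$.
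\end{thm}

Models that are neither klt nor effectively polarized arise naturally in moduli theory; see \cite[\S2.3]{Bir26}. They are not bounded in general \cite[\S4.2]{HJ25}. The purpose of this paper is to identify all the obstructions.

A \emph{stratum} of an slc pair is an irreducible component or an lc center. For $p,w\in\bN$, consider the following conditions on a model.
\begin{itemize}
\item[\Ip] $pA$ is Cartier in a neighborhood of every minimal lc center.
\item[\Gp] No lc center is contained in the relative base locus $\Bs|pA/Z|$.
\item[\Nw] $D^i\cdot A^{\dim W-i}\cdot W\geq-w$ for every stratum $W$ of the normalization of $(X,B)$ and all $0\le i\le\dim W$.
\item[\Pw] $(A+wD)|_W$ is pseudo-effective for every such $W$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $d\in\bN$, let $\Phi\subset\bQ^{\geq0}$ be a DCC set, and let $\sigma\in\bQ[t]$. For a subset $\cP\subset\cG_{slc}(d,\Phi,\sigma)$ the following are equivalent:
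\begin{enumerate}
\item $\cP$ is bounded;
\item there are $p,w$ such that every member satisfies \Ip\ and \Nw;
\item there are $p,w$ such that every member satisfies \Gp\ and \Pw.
\end{enumerate}
\end{thm}

For klt pairs, \Ip\ is vacuous and \Nw\ follows from fixing $\sigma$. An effective $A$ containing no lc center satisfies (3) with $p=w=1$. So the criterion covers both theorems above when $A$ is ample over $Z$. The nef and big case is part of the next result.

For klt pairs and for line bundles much less needs to be fixed. Suppose that $X$ is normal and put $k=\dim Z$. A stratum $W$ is \emph{horizontal} if $f(W)=Z$. For such $W$ and $0\le i\le k$, set
\[
a_i(W):=D^{k-i}\cdot A^{\dim W-k+i}\cdot W,\qquad a_i:=a_i(X).
\]
Up to binomial factors, $a_0,\dots,a_k$ are the coefficients of the volume polynomial, and $a_0=\Ivol(D)\vol(A|_F)$. Conditions on $a_1$ are omitted when $k=0$.

\begin{thm}\label{thm:ineq}
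Let $d,w\in\bN$, $a\in\bQ^{>0}$, and let $\Phi\subset\bQ^{\geq0}$ be a DCC set. Consider lc models of dimension $d$, with coefficients of $B$ in $\Phi$, such that
\[
a_0=a,\qquad a_1\le w,\qquad a_i\geq-w\quad(1\le i\le k).
\]
Each of the following conditions defines a bounded set:
\begin{enumerate}
\item $(X,B)$ is klt;
\item $A$ is Cartier, and $a_1(W)\geq-w$ for every lc center $W$ that is minimal among the horizontal ones.
\end{enumerate}
In case \textup{(1)}, the lower bounds on the $a_i$ may be replaced by the pseudo-effectivity of $A+wD$. In case \textup{(1)} one may also allow $A$ to be nef and big over $Z$; then the pairs $(X,B)$ are bounded, and so are the $(X,B+A)$ with $A\geq0$.
\end{thm}

\begin{cor}\label{cor:line}
Let $\Phi$ be a DCC set and let $\cP\subset\cG_{slc}(d,\Phi,\sigma)$ consist of models with $A$ Cartier. Then $\cP$ is bounded if and only if there is $w$ such that every component of the normalization of every member satisfies $a_i\geq-w$ for all $i$, and $a_1(W)\geq-w$ for its minimal horizontal lc centers $W$.

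In particular, the lc members of $\cG_{slc}(d,\Phi,\sigma)$ with $A$ Cartier and klt general fiber form a bounded family.
\end{cor}

Several related results are known. Hu, Liu and Shen \cite{HLS26}, building on work of OpenAI, proved the DCC for Iitaka volumes and removed $\Gamma$ from Theorem \ref{thm:birkar}. We use their DCC theorem for the same purpose. For klt pairs and effective $A$, M.~Zhu \cite{ZhuM} allowed real coefficients and replaced $\sigma$ by a fixed Iitaka volume and upper bounds for all the $a_i$. For klt pairs with fixed Iitaka volume and bounded $\vol(A|_F)$, Jiang, Jiao and M.~Zhu \cite{JJZ25} proved boundedness of $(X,B)$ in codimension one, and H.~Zhu \cite{ZhuH} proved boundedness. These last two results do not bound $A$. The control of $A$ is what is new in Theorem \ref{thm:ineq}(1).

\begin{rem}
The examples in Appendix \ref{sec:examples} show that neither \Ip\ nor \Nw\ can be dropped from Theorem \ref{thm:main}, and that $\sigma$ cannot be replaced there by inequalities. They also show that each inequality in Theorem \ref{thm:ineq} is needed, and that case (2) fails for Weil divisors. Our arguments do not show that the index in \Ip\ may be tested at generic points alone.
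\end{rem}

\noindent\textbf{Description of the proof.}
We use induction on $\dim Z$. A set of $d$-dimensional lc models with $\dim Z\geq1$ \emph{has bounded slices} if there is $l\in\bN$ such that
\begin{itemize}
\item for every member, $H:=lD$ is linearly equivalent to the pullback of a very ample divisor on $Z$, and
\item the connected components of the general divisors $S\in|H|$, with the restrictions of $B$ and $A$, form a bounded set of models.
\end{itemize}

\begin{thmx}[Nef threshold for Weil divisors]\label{A}
Suppose that $\cP$ has bounded slices and that, for some $w$, each member satisfies \Nw\ or \Pw. Then there is $s\in\bN$ such that $A+sH$ is nef for every member.
\end{thmx}

\begin{thmx}[Nef threshold for line bundles]\label{B}
The same conclusion holds if $\cP$ has bounded slices, $A$ is Cartier for every member, and for some $w$ each member satisfies one of the following:
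\begin{enumerate}
\item $\dim Z=1$ and $A^{\dim W}\cdot W\geq-w$ for the minimal horizontal strata $W$;
\item $\dim Z\geq2$ and $A^d\geq-w$.
\end{enumerate}
\end{thmx}

Order $\bQ[t]$ by comparing values at small $t>0$.

\begin{thmx}\label{C}
Fix $d,p,w$ and a DCC set $\Phi$. Consider the lc models of dimension $d$, with coefficients of $B$ in $\Phi$, that satisfy \Gp\ and one of \Nw, \Pw. Their volume polynomials satisfy the DCC, and those with a given volume polynomial form a bounded set.
\end{thmx}

Theorem \ref{A} gives Theorem \ref{C}, and Theorems \ref{A} and \ref{B} give Theorem \ref{thm:ineq}. The DCC in Theorem \ref{C} then controls the components of an slc model.

The induction by slicing and the cone theorem is due to Birkar \cite[Theorem 4.1]{Bir22}. The idea of proving bigness by comparing volume with self-intersection is due to Jiang \cite{Jia23}. For Theorem \ref{A} we run these arguments on one stratum at a time. In Theorem \ref{B}(2) nothing is assumed on the lc centers, so a different argument is needed. Following the method of Mumford and Kleiman for regularity, we bound direct images of adjoint sheaves on a resolution, and we recover $f_*\cO_X(A)$ from them as a saturated subsheaf.

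\section{Preliminaries}

\noindent\textbf{Notations and conventions.}
\begin{enumerate}
\item An unbounded set has an unbounded countable subset, so we may work over $\bC$. A number is \emph{fixed} if it is independent of the member of the set under discussion.
\item We follow \cite{Kol13} for pairs. No component of a Weil divisor lies in the singular locus. The normalization of an slc pair carries the conductor in its boundary. We often omit pullbacks from the notation.
\item $\Bs|pA/Z|$ is the complement of the open set where $\cO_X(pA)$ is invertible and generated by $f^*f_*\cO_X(pA)$.
\item For a model, $A+sD$ is ample for $s\gg0$. Hence, if $A+sD$ is nef (resp.\ pseudo-effective) on a subvariety, then $A+s'D$ is ample (resp.\ big) on it for all $s'>s$.
\end{enumerate}

\subsection{Pairs and singularities}
In an lc pair, an intersection of lc centers is a union of lc centers \cite[Theorem 9.1]{Fuj11}. So there is a unique minimal stratum through each point. The non-lc locus of a pair is denoted by $\Nlc$.

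\begin{thm}[{\cite[\S1]{Fuj14}, \cite[Corollary 1.4]{Fuj16}}]\label{thm:fujino}
Let $(X,B)$ be slc of dimension $d$, let $g\colon X\to U$ be a projective morphism to a quasi-projective scheme, and let $L$ be a $\bQ$-Cartier Weil divisor such that $L-(K_X+B)$ is $g$-ample.
\begin{enumerate}
\item $R^ig_*\cO_X(L)=0$ for $i>0$.
\item If $L$ is Cartier and $W$ is a reduced union of lc centers, then $R^ig_*\cI_W(L)=0$ for $i>0$.
\item If $L$ is Cartier and $g$-ample, then $qL$ is $g$-very ample for some $q$ depending only on $d$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:cone}
Let $(V,\Delta)$ be a normal projective pair of dimension at most $d$, let $g\colon V\to\bP^N$ be a morphism, and let $H=g^*\cO(1)$. Assume that $K_V+\Delta$ is $g$-nef and that $K_V+\Delta+cH$ is nef on $\Nlc(V,\Delta)$, where $c\geq0$. Then $K_V+\Delta+(c+2d)H$ is nef.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Fuj11}, the cone $\overline{NE}(V)$ is generated by its $(K_V+\Delta)$-nonnegative part, by classes from $\Nlc(V,\Delta)$, and by curves $C$ with $-2d\le(K_V+\Delta)\cdot C<0$. Such a curve is not contracted by $g$, so $H\cdot C\geq1$.
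\end{proof}

\subsection{Volume of divisors}
The first part of the next lemma is a cohomological form of the comparison used in \cite{Jia23}.

\begin{lemma}\label{lem:vol}
Let $W$ be a normal projective variety of dimension $e$, let $g\colon W\to\bP^N$ be non-constant, and let $S$ be the preimage of a general hyperplane, with class $H$. Let $A$ be a $g$-ample $\bQ$-divisor with $A|_S$ ample.
\begin{enumerate}
\item $H^q(W,jA)=0$ for $q\geq2$ and $j$ large and divisible. In particular $\vol(A)\geq A^e$.
\item If $\dim g(W)\geq2$, then $\vol(A)\le e\,(A^{e-1}\cdot H)^2/(A^{e-2}\cdot H^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For such $j$, Fujita vanishing gives $H^q(S,jA+tH)=0$ for all $q>0$ and $t\geq0$. So for $q\geq2$ the group $H^q(W,jA+tH)$ is independent of $t\geq0$. It vanishes for $t\gg0$, because the higher direct images of $\cO_W(jA)$ vanish. Thus $h^0(W,jA)\geq\chi(W,jA)$.

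(2) Here $S$ is irreducible. If $(jA-iH)|_S$ has a nonzero section, intersecting with $A^{e-2}$ gives $i\le cj$, where $c=(A^{e-1}\cdot H)/(A^{e-2}\cdot H^2)$. Hence
\[
h^0(W,jA)\le\sum_{i\geq0}h^0(S,jA-iH)\le(cj+1)\,h^0(S,jA).\qedhere
\]
\end{proof}

\subsection{Bounded families}\label{sec:bdd}
Let $\cP$ be bounded, with $r$ as in Definition \ref{def:model}, and put $N=A+(r+1)D$. By Theorem \ref{thm:fujino}(3), a fixed multiple of $N$ is very ample. Since $N^d$ is bounded and $D\cdot N^{d-1}\le N^d$, both $X$ and $B$ have bounded degree in this embedding. So the members lie in finitely many projective families. After stratifying the bases, the same holds for their normalizations, for suitable log resolutions of these, and for all strata.

We collect the boundedness results that we use. Throughout, $d$ and a DCC set $\Phi\subset\bQ^{\geq0}$ are fixed, and $(X,B)$ is a projective pair of dimension $d$ with coefficients in $\Phi$.

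\begin{thm}[{\cite[Theorem 1.3]{HMX14}, \cite[Theorem 1.1]{HMX18}}]\label{thm:hmx}
\leavevmode
\begin{enumerate}
\item For lc pairs with $K_X+B$ big, the volumes satisfy the DCC, and a fixed multiple of $K_X+B$ defines a birational map.
\item The slc pairs with $K_X+B$ ample of fixed volume are bounded. In particular, a fixed multiple of $K_X+B$ is Cartier.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Corollary 1.4, Theorems 1.7 and 1.5]{Bir23}}]\label{thm:gopv}
Let $N$ be a nef and big $\bQ$-Cartier Weil divisor on $X$.
\begin{enumerate}
\item If $(X,B)$ is klt and $K_X+B\sim_\bQ0$, then $|mN|\ne\emptyset$ for a fixed $m$.
\item If $(X,B)$ is lc, $K_X+B\sim_\bQ0$, and $N\geq0$ has bounded volume and contains no lc center, then $(X,B+\lambda N)$ is lc for a fixed $\lambda\in\bQ^{>0}$.
\item If $(X,B)$ is $\epsilon$-lc for a fixed $\epsilon>0$, $K_X+B$ is nef, and $\vol(K_X+B+N)$ is bounded, then the pairs $(X,B)$ are bounded. So are the $(X,B+N)$ if $N\geq0$.
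\end{enumerate}
\end{thm}

In case (3), all $\bQ$-Cartier Weil divisors on $X$ have bounded Cartier index by \cite[Theorem 1.10]{HLQ23}.

The next statement is the theorem of Birkar and Hacon on bases of fibrations \cite[\S1]{BH22}, in the form used in \cite[proof of Theorem 4.1]{Bir22}; see also \cite[Lemma 7.4]{Bir21}.

\begin{thm}\label{thm:base}
Consider lc models in which $A\geq0$ contains no lc center, and $\vol(A|_F)$ and $\Ivol(D)$ are fixed. Then for a fixed $l\in\bN$, the divisor $lD$ is linearly equivalent to the pullback of a very ample divisor on $Z$.
\end{thm}

\begin{thm}[{\cite[Corollary 1.2]{HLS26}}]\label{thm:hls}
For lc pairs with $K_X+B$ semiample, the Iitaka volumes $\Ivol(K_X+B)$ satisfy the DCC.
\end{thm}

Finally we need a bound for lc thresholds of the kind proved in \cite{Bir21}. We include the argument for our situation.

\begin{lemma}\label{lem:lct}
Given $d,l,v\in\bN$, there is $\lambda\in\bQ^{>0}$ with the following property. Let $(X,B)$ be a projective lc pair of dimension $d$ such that $lD$ is nef and Cartier, where $D=K_X+B$. Let $G\geq0$ be an ample Weil divisor containing no lc center, with $G-D$ nef and $G^d\le v$. Then $(X,B+\lambda G)$ is lc.
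\end{lemma}

\begin{proof}
On a log resolution $\pi\colon Y\to X$, let $\Delta$ be the strict transform of $B+\frac1l\Supp G$ plus the reduced exceptional divisor. This is a boundary with coefficients in $\frac1l\bZ$. For small $t>0$ the pair $(X,B+tG)$ is lc, so $K_Y+\Delta\geq\pi^*(D+tG)$ is big. By Theorem \ref{thm:hmx}(1), $|m(D+G)|$ is birational for a fixed multiple $m$ of $l$. Let $M$ be the sum of $G$ and a member of this system. It is an effective ample integral divisor of bounded volume, $|M|$ is birational, and $M-D$ is nef.

Under these hypotheses, \cite[Proposition 4.4]{Bir19} gives a log smooth projective couple $(\overline X,\Sigma)$ birational to $X$ with two properties. First, $\Sigma$ contains the divisors exceptional over $X$ and the strict transform of $B+M$. Second, if we pull $M$ back to a common resolution and push it down to $\overline X$, its coefficients are at most a fixed $c\in\bN$.

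Transport $D$ and $G$ in the same way, to $K_{\overline X}+\overline B$ and $\overline G$. Both $\overline B$ and $\overline G$ are supported on $\Sigma$. A component with coefficient $1$ in $\overline B$ is an lc place, so it does not occur in $\overline G$. The other coefficients of $\overline B$ are at most $1-\frac1l$. Thus $(\overline X,\overline B+\lambda\overline G)$ is sub-lc for $\lambda=1/(lc)$. Since $D+\lambda G$ is nef, the negativity lemma shows that $(X,B+\lambda G)$ is lc.
\end{proof}

\section{Boundedness}

\subsection{Boundedness of fibers and bases}

\begin{lemma}\label{lem:generation}
Given $d,\Phi,p$, there is $p'$ such that, if a model satisfies \Ip\ or \Gp, then no stratum is contained in $\Bs|p'A/Z|$.
\end{lemma}

\begin{proof}
If $(X,B)$ is klt, apply Theorem \ref{thm:gopv}(1) to a general fiber. Otherwise every stratum contains a minimal lc center $W$, and it is enough to treat $W$ assuming \Ip.

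Replace $Z$ by an affine open set meeting $f(W)$. Choose $n$ such that $nA$ is very ample, and general $G_0,\dots,G_d\in|nA|$. Let $\pi\colon X'\to X$ be the $\mu_n^{d+1}$-cover obtained by taking $n$th roots of their equations, so that
\[
\pi_*\cO_{X'}=\bigoplus_{0\le i_0,\dots,i_d<n}\cO_X\bigl(-(i_0+\dots+i_d)A\bigr).
\]
The divisor $\pi^*A$ is linearly trivial over $X\setminus G_i$. These open sets cover $X$, so $\pi^*A$ is Cartier. The formula $K_{X'}+B'=\pi^*(D+(1-\frac1n)\sum G_i)$ defines an slc pair, and the reduced preimage of $W$ is a union of its lc centers.

For $j\geq d+1$, the divisor $jp\,\pi^*A-(K_{X'}+B')$ is ample over $Z$. Apply Theorem \ref{thm:fujino}(1),(2) on $X'$ and take invariants. We find that $f_*\cO_X(jpA)\to f_*\cO_W(jpA)$ is surjective and that $R^if_*\cO_W(jpA)=0$ for $i>0$. So for $j\geq d+1$, the rank of $f_*\cO_W(jpA)$ on $f(W)$ is a nonzero polynomial in $j$ of degree less than $d$. It is nonzero for some $j\le2d$, and $p'=(2d)!\,p$ works.
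\end{proof}

\begin{lemma}\label{lem:base}
Fix $d,\Phi,p$. For lc models satisfying \Gp, the numbers $a_0$ satisfy the DCC. If $a_0$ is fixed, then the general fibers $(F,B|_F),A|_F$ form a bounded set, and for a fixed $l$ the divisor $lD$ is linearly equivalent to the pullback of a very ample divisor on $Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:generation}, after enlarging $p$ there is an effective divisor $G\sim pA/Z$ containing no lc center. Put $u=\vol(A|_F)$ and $v=\Ivol(D)$. If $u$ is bounded above, Theorem \ref{thm:gopv}(2) gives a fixed $\lambda$ such that $(F,(B+\lambda G)|_F)$ is lc. Its volume is $(\lambda p)^{\dim F}u$. Hence the numbers $u$ satisfy the DCC by Theorem \ref{thm:hmx}(1). So do the numbers $v$, by Theorem \ref{thm:hls}.

It follows that $a_0=uv$ satisfies the DCC, and that fixing $a_0$ leaves finitely many possibilities for $(u,v)$. Theorem \ref{thm:hmx}(2), applied with $\lambda$ and with $\lambda/2$, then bounds the Cartier indices of $D|_F$ and $A|_F$. Theorem \ref{thm:base}, applied to $(X,B),G$, gives $l$.
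\end{proof}

\begin{rem}[Slicing]\label{rem:slice}
With $a_0$ and $l$ fixed as above, let $S\in|H|$ be general, where $H=lD$ and $k=\dim Z\geq1$. Then $(S,B|_S)$ is lc with coefficients in $\Phi$, its log canonical divisor is $(l+1)D|_S$, and its strata are the components of the intersections $W\cap S$ with strata $W$ of $(X,B)$.

If $k=1$, then $S$ is a disjoint union of a bounded number of general fibers, so the slices are bounded by Lemma \ref{lem:base}. If $k\geq2$, then $S$ is a model whose base has dimension $k-1$. Its horizontal strata are the $W\cap S$ with $W$ horizontal, and
\[
a_i(W\cap S)=l(l+1)^{k-1-i}a_i(W)\qquad(0\le i\le k-1).
\]
Conditions \Gp, \Nw\ and \Pw\ pass to $S$ after a fixed enlargement of $w$. For \Gp\ this is clear. If $\dim f(W)\geq2$, then $W\cap S$ is integral of class $H\cdot W$, and a big divisor on $W$ restricts to a big divisor on it. If $\dim f(W)=1$, then $A$ is ample and $D$ is numerically trivial on $W\cap S$.
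\end{rem}

\subsection{Boundedness of nef threshold for Weil divisors}

\begin{lemma}\label{lem:big}
Suppose that $\cP$ has bounded slices, and fix $w$. There is a fixed $c\in\bN$ such that $(A+cH)|_S$ is ample and the following holds. If a stratum $W$ of dimension $e$ satisfies $D^i\cdot A^{e-i}\cdot W\geq-w$ for all $i$, then $(A+cH)^e\cdot W>0$ and $(A+cH)|_W$ is big.
\end{lemma}

\begin{proof}
There are fixed $c_0,r$ such that $rA_0|_S$ is ample and Cartier, where $A_0=A+c_0H$. We may assume that $f(W)$ is not a point. Then $A_0^{e-1}\cdot H\cdot W\geq r^{-d}$, and $A_0^{e-i}\cdot H^i\cdot W\geq0$ for all $i\geq1$. So for $t\geq0$,
\[
(A_0+tH)^e\cdot W\geq-w(1+c_0l)^d+tr^{-d}.
\]
This is positive for a fixed $t$. Apply Lemma \ref{lem:vol}(1) to the normalization of $W$.
\end{proof}

An lc pair that is not klt has global lc threshold zero with respect to any ample divisor. The next lemma is our substitute for a lower bound on this threshold.

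\begin{lemma}\label{lem:alpha}
For a bounded set of lc models with $A$ ample, there is a fixed $\alpha\in\bQ^{>0}$ with the following property. Let $0\le G\sim_\bQ A$, and let $x$ be a point such that the minimal stratum through $x$ is not contained in $\Supp G$. Then $(X,B+\alpha G)$ is lc at $x$.
\end{lemma}

\begin{proof}
Choose log resolutions $\pi\colon Y\to X$ in a bounded family, and write $K_Y+B_Y=\pi^*D$. Since $rD$ is Cartier, every coefficient of $B_Y$ other than $1$ is at most $1-\frac1r$. Let $B_Y^+$ be the effective part of $B_Y$.

Let $y\in\pi^{-1}(x)$, and let $V$ be the minimal stratum of $(Y,B_Y^+)$ through $y$. Then $\pi(V)$ is a stratum through $x$, so $V\not\subset\Supp\pi^*G$. The degree of $\pi^*G|_V$ with respect to a bounded very ample divisor is at most a fixed $c\in\bN$, hence so are its multiplicities. Thus $(V,\frac1c\pi^*G|_V)$ is lc. Near $y$, the boundary that $B_Y^+$ induces on $V$ has snc support and coefficients at most $1-\frac1r$. By convexity it remains lc after adding $\alpha\pi^*G|_V$, where $\alpha=1/(rc)$. By inversion of adjunction, $(Y,B_Y^++\alpha\pi^*G)$ is lc at $y$.
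\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
\textit{Step 1.} Replacing $A$ by $A+cH$ for a fixed $c$, we may assume that $A|_S$ is ample and that $A$ is big on every stratum. Under \Nw\ this is Lemma \ref{lem:big}, and under \Pw\ it follows from convention (4). Let $\alpha$ be given by Lemma \ref{lem:alpha} for the slices, and put $s_e=e(2d+1)/\alpha$.

We show by induction on $e$ that $A+s_eH$ is nef on every stratum $W$ of dimension $e$. This is clear if $f(W)$ is a point, so assume that it is not. Let $\partial W$ be the union of the strata properly contained in $W$. By induction, $A+s_{e-1}H$ is nef on $\partial W$.

Take a dlt blow-up $\pi\colon(Y,B_Y)\to(X,B)$ and a stratum $V$ of $(Y,B_Y)$ with $\pi(V)=W$. Adjunction gives a dlt pair $(V,B_V)$ with $K_V+B_V\sim_\bQ D|_V$. Choose $j$ with $jA$ Cartier and a nonzero $\phi\in H^0(W,jA)$. Let $E$ be $\frac1j$ times the divisor of $\phi$ on $V$, and put $\Delta=B_V+\alpha E$.

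\textit{Step 2.} We claim that every component of $\Nlc(V,\Delta)$ maps into $\partial W$ or into a fiber of $f$.

Choose $S\in|H|$ general with respect to all these data. Then $\phi$ is nonzero on each component of $W\cap S$. As $A|_S$ is ample, a power of $\phi|_{W\cap S}$ extends to $S$. This gives $0\le G\sim_\bQ A|_S$ that contains no component of $W\cap S$ and whose pullback to $V_S:=V\cap\pi^{-1}(S)$ is $E|_{V_S}$.

Let $x\in(W\cap S)\setminus\partial W$. Every stratum of $X$ through $x$ contains $W$, so every stratum of $S$ through $x$ has dimension at least $e-1$. The minimal one is therefore a component of $W\cap S$. By Lemma \ref{lem:alpha}, $(S,B|_S+\alpha G)$ is lc at $x$. Pulling back to the dlt pair on $\pi^{-1}(S)$ and using adjunction, we see that $(V_S,\Delta|_{V_S})$ is lc over $x$. Since $S$ is general,
\[
\Nlc(V,\Delta)\cap V_S=\Nlc(V_S,\Delta|_{V_S})\subset\pi^{-1}(\partial W).
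\]
A subvariety of $V$ that maps neither into $\partial W$ nor into a fiber meets a general $V_S$ outside $\pi^{-1}(\partial W)$. The claim follows.

\textit{Step 3.} The divisor $K_V+\Delta\equiv(D+\alpha A)|_V$ is nef over $Z$. By Step 2, the divisor $K_V+\Delta+\alpha s_{e-1}H$ is nef on $\Nlc(V,\Delta)$. Lemma \ref{lem:cone} shows that $D+\alpha A+(\alpha s_{e-1}+2d)H$ is nef on $W$. Since $H-D$ is nef, so is $(A+s_eH)|_W$. Taking $W=X$ proves the theorem.
\end{proof}

\subsection{Boundedness of nef threshold for line bundles}

\begin{proof}[\textbf{Proof of Theorem \ref{B}(1)}]
Let $s$ be the least integer such that $A+sH$ is ample. We may assume $s\geq0$. Put $N=A+(s+1)H$, so that $N-D$ is ample. By Theorem \ref{thm:fujino}(3), $qN$ is very ample for a fixed $q$. Set $m=(d+1)q$. Let $n$ be the number of fibers in a general $S\in|H|$.

Let $W$ be a minimal horizontal stratum, of dimension $e$. Then
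\[
N^e\cdot W=A^e\cdot W+e(s+1)A^{e-1}\cdot H\cdot W\geq ns-w.
\]
By Theorem \ref{thm:fujino}, for $i\geq1$ every section of $iqN$ on $W$ extends to $X$, and $h^0(W,iqN)=\chi(W,iqN)$. This is a non-decreasing polynomial function of $i\geq1$ whose $e$th difference is $q^eN^e\cdot W$. Hence
\[
h^0(W,mN)\geq2^{-d}(ns-w).
\]

The general fibers are bounded. Let $\alpha$ be given by Lemma \ref{lem:alpha} for them, and let $\rho$ be a fixed bound for $h^0(F,mA)$. Fix an integer $j\geq m(3+(2d+1)/\alpha)$. We claim that $s\le w+2^dj\rho$.

Suppose not. The subspace $H^0(X,mN-jS)$ of $H^0(X,mN)$ has codimension at most $nj\rho<h^0(W,mN)$, so its image in $H^0(W,mN)$ is nonzero. This holds for each $W$. Therefore a general $G\in|mN-jH|$ contains no horizontal stratum. By Lemma \ref{lem:alpha}, the pair $(X,B+\frac\alpha mG)$ is lc outside finitely many fibers. By Lemma \ref{lem:cone}, $D+\frac\alpha mG+2dH$ is nef, and hence so is
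\[
A+\Bigl(s+1-\frac jm+\frac{2d+1}\alpha\Bigr)H.
\]
Thus $A+(s-2)H$ is nef and $A+(s-1)H$ is ample. This contradicts the choice of $s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}(2)}]
\textit{Step 1.} The numbers $D^i\cdot A^{d-i}$ with $i\geq1$ are computed on $S$, so they take finitely many values. By Lemma \ref{lem:big} and Theorem \ref{thm:fujino}(3), we may replace $A$ by $q(A+cH)$ with $q,c$ fixed and assume that
\begin{itemize}
\item $A$ is $f$-generated and big, and $A^d>0$;
\item $A|_S$ is very ample and $A|_S-(K_S+B|_S)$ is ample.
\end{itemize}
By Lemma \ref{lem:vol}, there is a fixed $C$ such that, for $j$ large and divisible depending on $X$,
\begin{equation}\label{eq:h1}
h^1(X,jA)=h^0(X,jA)-\chi(X,jA)\le Cj^d.
\end{equation}

Choose resolutions $\overline S\to S$ in a bounded family. Bounding multiplicity by degree gives a fixed $\gamma\in\bN$ such that a nonzero section of $bA|_S$ vanishes to order at most $\gamma b$ at every point of $\overline S$. Put $b=\lfloor j/(\gamma(d+3))\rfloor$. As $A|_S$ is very ample, $h^0(S,bA)\geq b^{d-1}/(d-1)!$. So there is a fixed $T\in\bN$ such that, for large $j$,
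\begin{equation}\label{eq:T}
h^0(S,bA)>Cj^{d-1}/T.
\end{equation}

\textit{Step 2.} We find a linear system on $X$ that is only mildly singular along $S$.

Take $j$ such that \eqref{eq:h1} and \eqref{eq:T} hold and $|jA|$ is birational. Take a log resolution $\pi\colon Y\to X$ of the systems $|jA+iH|$ for $1\le i\le Tj$. Then choose $S$ general. We have $H^1(S,jA+iH)=0$ by Theorem \ref{thm:fujino}(1). So the image $R_i$ of $H^0(X,jA+iH)$ in $H^0(S,jA+iH)$ has codimension
\[
h^1(X,jA+(i-1)H)-h^1(X,jA+iH).
\]
By \eqref{eq:h1}, this is at most $Cj^{d-1}/T$ for some $1\le i\le Tj$. Choose such an $i$, and let $\mathfrak b$ be the base ideal of $|jA+iH|$.

Given $y\in\overline S$, choose a section $\theta$ of $((j-b)A+iH)|_S$ that does not vanish at $y$. By \eqref{eq:T}, the space $\theta\cdot H^0(S,bA)$ meets $R_i$ nontrivially. Hence $\mathfrak b\cO_{\overline S}$ has order at most $\gamma b\le j/(d+3)$ at $y$. By \cite[Proposition 9.5.13]{Laz04},
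\begin{equation}\label{eq:trivial}
\mathcal J\bigl(\overline S,(\mathfrak b\cO_{\overline S})^{m/j}\bigr)=\cO_{\overline S}\qquad\text{for }1\le m\le d+2.
\end{equation}

\textit{Step 3.} We show that the sheaves $\cF_m:=(f\pi)_*\cO_Y(K_Y+mA)$, for $1\le m\le d+2$, form a bounded family. The degree of $Z$ is that of its hyperplane section $f(S)$, which is bounded. So we may regard them as sheaves on a fixed projective space.

Write $\pi^*(jA+iH)\sim M+E$, where $E$ is the fixed part and $M$ is free and big. Put $S_Y=\pi^*S$. For $t>(d+2)T$, the divisor
\[
mA+tH-\tfrac mjE\equiv\tfrac mjM+\bigl(t-\tfrac{mi}j\bigr)H
\]
is nef and big. By Kawamata--Viehweg vanishing, every section of $K_{S_Y}+mA+tH$ vanishing along $\lfloor\frac mjE\rfloor|_{S_Y}$ extends to a section of $K_Y+mA+(t+1)H$. By \eqref{eq:trivial} and the birational transformation rule for multiplier ideals, every section of $K_{S_Y}+mA+tH$ vanishes along this divisor. Thus
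\[
H^q(Y,K_Y+mA+tH)\longrightarrow H^q(Y,K_Y+mA+(t+1)H)
\]
is injective for $q=1$. It is injective for $q\geq2$ by Kawamata--Viehweg vanishing on $S_Y$.

By relative vanishing, the left-hand group is $H^q(Z,\cF_m(t))$, which is zero for $q>0$ and $t\gg0$. Hence it is zero for all $t>(d+2)T$. So $\cF_m$ is $t_0$-regular, where $t_0=(d+2)T+d+1$. Moreover,
\[
h^0(Z,\cF_m(t))\le\sum_{t'<t}h^0(\overline S,K_{\overline S}+mA+t'H).
\]
The terms vanish for $t'$ below a fixed bound, since $\overline S$ is bounded and $H\cdot A^{d-2}\cdot S>0$. So the sum is bounded for each fixed $t$. Therefore the $\cF_m$ have finitely many Hilbert polynomials. Together with the regularity bound, this proves that they are bounded.

\textit{Step 4.} Let $\omega=\pi_*\omega_Y$, a torsion-free sheaf of rank one. We have $R^qf_*\omega(mA)=0$ for $q,m>0$. By relative Castelnuovo--Mumford regularity \cite[Example 1.8.24]{Laz04}, the sheaf $\omega((d+1)A)$ is $f$-generated. So a basis $g_1,\dots,g_\rho$ of $H^0(Z,\cF_{d+1}(t_0))$ generates $\omega((d+1)A+t_0H)$, and $\rho$ is bounded. Multiplication by the $g_\nu$ gives an injection
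\[
\cE:=f_*\cO_X(A)\hookrightarrow\cF_{d+2}(t_0)^{\oplus\rho}.
\]
Its cokernel is torsion-free on $Z$. Indeed, let $\phi$ be a rational section of $A$ such that every $\phi g_\nu$ is a regular section over an open set $U\subset Z$. In local trivializations on $f^{-1}(U)$ we then have $\phi\,\omega\subset\omega$. So $\phi$ is integral over $\cO_X$, and it is regular because $X$ is normal.

By Theorem \ref{thm:fujino}(1), we have $\chi(\cE(t))-\chi(\cE(t-1))=\chi(S,A+tH)$. This polynomial belongs to a finite set. Since $\dim Z\geq2$, the two leading coefficients of the Hilbert polynomial of the cokernel take finitely many values. Grothendieck's lemma \cite[Lemma 1.7.9]{HL10} says that the pure $k$-dimensional quotients of a bounded family of $k$-dimensional sheaves are bounded if their slopes are bounded above. Hence the cokernels are bounded, and so are the sheaves $\cE$. Thus $\cE(s)$ is globally generated for a fixed $s$, and $A+sH$ is base point free.
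\end{proof}

\subsection{Boundedness of lc good minimal models}

\begin{prop}\label{prop:finish}
Fix $d,l,p,s\in\bN$. Let $\cP$ be a set of $d$-dimensional slc models satisfying \Gp, such that $lD$ is Cartier and base point free and $A+sD$ is nef.
\begin{enumerate}
\item If the volume polynomial is fixed, then $\cP$ is bounded.
\item If the members are lc and the numbers $D^i\cdot A^{d-i}$ with $i\geq1$ are fixed, then the numbers $A^d$ satisfy the DCC.
\item If the members are klt and all the numbers $D^i\cdot A^{d-i}$ are bounded above, then $\cP$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:generation} we may assume that no stratum lies in $\Bs|pA/Z|$. Let $g\colon X\to\bP^N$ be given by $|lD|$, and put $\cE=g_*\cO_X(pA)$. By Theorem \ref{thm:fujino}(1),
\[
H^i(\cE(j))=H^i(X,pA+jlD)=0\qquad\text{for }i>0,\ j\geq ps+2.
\]
So $\cE(n)$ is $0$-regular, hence globally generated, for $n=ps+d+2$. The map $g$ is the composition of $f$ with a finite morphism. It follows that a general $G\in|pA+nlD|$ contains no stratum. Note that $G-D$ is ample.

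Whenever $G^d$ is bounded, Lemma \ref{lem:lct} applies to each component of the normalization. It gives a fixed $\lambda$ such that $(X,B+\lambda G)$ is slc. The coefficients of this pair lie in a finite set, and $D+\lambda G$ is ample.

In case (1), both $G^d$ and $(D+\lambda G)^d$ are fixed. Theorem \ref{thm:hmx}(2) bounds the Cartier index of $D+\lambda G$, hence that of $A$.

In case (2), $G^d$ is bounded along any sequence in which $A^d$ decreases. Moreover, $(D+\lambda G)^d$ is $(\lambda p)^dA^d$ plus a constant. So the claim follows from Theorem \ref{thm:hmx}(1).

In case (3), $(X,B)$ is $\frac1l$-lc and $(D+G)^d$ is bounded. By Theorem \ref{thm:gopv}(3) and the sentence following it, the Cartier index of $A$ is bounded. The numbers $D^i\cdot G^{d-i}$ are then nonnegative, bounded, and of bounded denominator. So only finitely many volume polynomials occur.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
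We may fix $k=\dim Z$, and we use induction on $k$. The order on volume polynomials is then the lexicographic order on $(a_0,\dots,a_k)$. The case $k=0$ is Lemma \ref{lem:base}, so let $k\geq1$.

Suppose first that $a_0,\dots,a_{k-1}$ are fixed. By Lemma \ref{lem:base}, Remark \ref{rem:slice} and induction, the slices are bounded. By Theorem \ref{A}, the hypotheses of Proposition \ref{prop:finish} hold. So the numbers $a_k=A^d$ satisfy the DCC, and each value gives a bounded set.

Now take a sequence with non-increasing volume polynomials. By Lemma \ref{lem:base}, $a_0$ is eventually constant, and we may fix $l$. By induction applied to the slices, $a_1,\dots,a_{k-1}$ are eventually constant. By the previous paragraph, so is $a_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ineq}}]
In both cases \Ip\ holds with $p=1$, so Lemmas \ref{lem:generation} and \ref{lem:base} apply. This settles $k=0$. For $k\geq1$ the slices are bounded, by Remark \ref{rem:slice} and induction on $k$. In particular, $a_0,\dots,a_{k-1}$ take finitely many values.

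The number $a_k$ is bounded above. For $k=1$ this is assumed. For $k\geq2$, choose a fixed $c$ with $(A+cH)|_S$ ample. Lemma \ref{lem:vol} then bounds $(A+cH)^d$ from above, and hence bounds $a_k$.

In case (1), the only stratum is $X$, so \Nw\ or \Pw\ holds. We conclude by Theorem \ref{A} and Proposition \ref{prop:finish}(3). In case (2), Theorem \ref{B} makes $A+sH$ nef for a fixed $s$. As $A$ and $lD$ are Cartier and $a_k$ is a bounded integer, the set is bounded.

Finally, let $(X,B)$ be klt and let $A$ be nef and big over $Z$. By the base point free theorem, $D$ and $A$ are pulled back from the ample model of $A$ over $Z$, to which case (1) applies. So for a fixed $r$, the pair $(X,B)$ is $\frac1r$-lc, $|rD|$ is base point free, and $A+rD$ is nef and big, with $\vol(A+(r+1)D)$ bounded. Apply Theorem \ref{thm:gopv}(3) to the sum of $A$ and a member of $|rD|$.
\end{proof}

\subsection{Boundedness of slc good minimal models}

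\begin{lemma}\label{lem:glue}
Let $\cP$ be a set of $d$-dimensional slc models. Assume that their normalizations have a bounded number of components, and that these components form a bounded set. Then $lD$ is Cartier and base point free for a fixed $l$.
\end{lemma}

\begin{proof}
Let $\nu\colon\overline X\to X$ be the normalization and put $\overline D=\nu^*D$. Let $C$ be the normalization of the conductor on $\overline X$, and let $\tau$ be the gluing involution of $C$. It preserves the different. Suppose that $l$ is even and $lB$ is integral. By \cite[Proposition 5.8]{Kol13}, a section of $l\overline D$ descends to a section of $\cO_X(lD)$ if its residue on $C$ is $\tau$-invariant. Call such sections \emph{invariant}.

It suffices to find a fixed $l$ such that the invariant sections generate $l\overline D$. Indeed, given $x\in X$, a general invariant section then has no zero on $\nu^{-1}(x)$. Near $x$, the induced map $\cO_X\to\cO_X(lD)$ is an isomorphism in codimension one. It is an isomorphism because both sheaves are $S_2$.

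A fixed multiple of $A+(r+1)D$ embeds $\overline X$ with bounded degree. Its pullback $L$ to $C$ is ample, and $\tau^*L\equiv L$. So the graph of $\tau$ has Hilbert polynomial $\chi(C,2mL)$ with respect to $L\boxtimes L$. Hence the normalized pairs, together with their involutions, are parametrized by a subset of a scheme $T$ of finite type. By Noetherian induction we may assume that $T$ is integral and that this subset is dense. It is then enough to find $l$ over a dense open subset of $T$.

By Lemmas \ref{lem:generation} and \ref{lem:base}, a fixed multiple of $\overline D$ is base point free for all our members. By constructibility, the geometric generic fiber is a possibly disconnected lc pair with semiample log canonical divisor, and its involution preserves the different. Let $(Y,B_Y)$ be a dlt blow-up of this fiber. The involution induces crepant birational maps between components of $\lfloor B_Y\rfloor$.

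We now use Fujino's theorem on admissible sections \cite[\S4]{Fuj00}, which holds in every dimension by \cite[proof of Theorem 1.4]{FG14}. For a possibly disconnected projective dlt pair with $K_Y+B_Y$ semiample and for sufficiently divisible $l$, it gives generators of $l(K_Y+B_Y)$ whose residues are preserved by all crepant birational maps between components of $\lfloor B_Y\rfloor$. These generators are invariant. Finitely many of them suffice, and they are defined over a finite extension of $\bC(T)$. They therefore spread out to invariant generators on all fibers over a dense open subset of $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Assume (1). Then \Ip\ and \Pw\ hold with $p=w=r$, and Lemma \ref{lem:generation} gives \Gp\ for a larger $p$. Put $N=A+(r+1)D$. For a stratum $W$ of dimension $e$ in the normalization, we have $0\le D^i\cdot N^{e-i}\cdot W\le N^e\cdot W$. The last number is bounded by \S\ref{sec:bdd}, so \Nw\ holds for some $w$. This proves (2) and (3).

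Conversely, assume (2) or (3). By Lemma \ref{lem:generation} we may assume \Gp. The components $X_j$ of the normalization are lc models as in Theorem \ref{C}, with coefficient set $\Phi\cup\{1\}$. Their volume polynomials $\sigma_j$ are positive, lie in a fixed well-ordered subset of $\bQ[t]$, and satisfy $\sum_j\sigma_j=\sigma$.

By Neumann's lemma \cite[\S3]{Neu49}, an element of an ordered abelian group is a finite sum of members of a given well-ordered set of positive elements in only finitely many ways. So the number of components is bounded, and finitely many $\sigma_j$ occur. By Theorem \ref{C}, the components form a bounded set. In particular $A+sD$ is nef on $X$ for a fixed $s$. Lemma \ref{lem:glue} and Proposition \ref{prop:finish}(1) now show that $\cP$ is bounded.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:line}}]
The inequalities are necessary because they are part of \Nw. Conversely, consider the lc models with $A$ Cartier that satisfy them. By Lemmas \ref{lem:generation} and \ref{lem:base}, the numbers $a_0$ satisfy the DCC. By Theorem \ref{thm:ineq}(2), the models with $a_0$ fixed and $a_1$ bounded above form a bounded set. So both conclusions of Theorem \ref{C} hold for this class, and the preceding proof applies without change.
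\end{proof}

\appendix
\section{Examples}\label{sec:examples}

\begin{exa}[Horizontal centers]
This is a variant of the ruled surface example in \cite[\S1]{BH22}. Let $Z$ be a curve of genus two and let $X=\bP(\cO_Z\oplus L)$ with $\deg L=n>0$. Let $B=A$ be the sum of the two disjoint sections. Then $D\sim f^*K_Z$, $A$ is Cartier, and $\sigma(t)=8t$. The negative section $W$ has $a_1(W)=-n$, so $A+rD$ is not nef once $n>2r$. Thus the condition on $a_1(W)$ in Theorem \ref{thm:ineq}(2) is needed.
\end{exa}

\begin{exa}[Vertical centers]
Let $Q\subset\bP^2$ be a smooth quartic, given by $x=0$ in local coordinates $x,y$. Let $f\colon X\to\bP^2$ be the blow-up with weights $(b,1)$, with exceptional curve $E$, and let $B$ be the strict transform of $Q$. Then $D=f^*(K_{\bP^2}+Q)$, the only lc center is $B$, and $X$ is smooth along $B$. Also $E^2=-1/b$ and $E\cdot B=1$. For $A=-jE$ we get
\[
\sigma(t)=1-\frac{j^2}bt^2,\qquad A\cdot B=-j.
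\]
Taking $b=j^2$ gives an unbounded set with $\sigma$ fixed, satisfying \Ip\ for $p=1$ and having no horizontal lc center. So \Nw\ is needed on vertical centers, and Theorem \ref{thm:ineq}(2) fails for Weil divisors.

Taking $j=1$ gives an unbounded set satisfying \Ip\ and \Nw\ for $p=w=1$, with $a_0=1$, $a_1=0$ and $-1\le a_2<0$. So $\sigma$ cannot be replaced by inequalities in Theorem \ref{thm:main}.
\end{exa}

\begin{exa}[The index]
Take four general lines in $\bP^2$, and blow up one of their nodes with weights $(n^2,(n+1)^2)$. Let $B$ be the reduced total transform, and let $A=-n(n+1)E$. Then $\sigma(t)=1-t^2$, and $A$ has degree at least $-2$ on every component of $B$. So \Nw\ holds with $w=2$. But $A\cdot E=1/(n(n+1))$, so the Cartier index of $A$ is unbounded.
\end{exa}

\begin{exa}[The inequalities]
On a fixed curve of genus two, divisors $A$ of degree $\pm n$ show that both bounds on $a_1$ are needed.

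For $i\geq2$, let $X$ be the blow-up of $\bP^i$ at a point, with exceptional divisor $E$. Let $B$ be one half of the strict transform of $2(i-1)$ general hyperplanes through the point and six further general hyperplanes. Then $(X,B)$ is klt and $D$ is $\bQ$-linearly equivalent to the pullback of a hyperplane. For $A=-nE$ we have $a_0=1$, $a_1=\dots=a_{i-1}=0$ and $a_i=-n^i$.

Now take the product with a fixed canonically polarized manifold of dimension $k-i$, and pull $A$ back. This gives an unbounded set in which every coefficient except $a_i$ is constant. The same construction applies to the curve above. So none of the inequalities on the $a_i$ in Theorem \ref{thm:ineq} can be omitted.
\end{exa}

\end{document}
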